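# Oertel's mixed-integer centerpoint conjecture is false, but true up to a factor O(n)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oertel conjectured that every convex body in $\mathbb R^{n+d}$ contains a point of $\mathbb Z^n\times\mathbb R^d$ such that each halfspace containing it captures a fraction at least $2^{-n}(d/(d+1))^d$ of the mixed-integer volume. We disprove this for every $d\ge4$. We also disprove the weaker form with constant $1/(e2^n)$. On the other hand, we show that the fraction $1/(4(n+3)2^n)$ can always be achieved. The best previous general bound was $1/((d+1)2^n)$. It follows that the information complexity of mixed-integer convex optimization is linear in the number of continuous variables.

## 1. Introduction

Let $n,d\ge1$. Write points of $\mathbb R^n\times\mathbb R^d$ as $(z,x)$, and call such a point *mixed-integer* if $z\in\mathbb Z^n$. A bounded convex set $C$ has fibres $C_z=\{x:(z,x)\in C\}$ and *mixed-integer volume*
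$$\mu(C)=\sum_{z\in\mathbb Z^n}|C_z|,$$
where $|\cdot|$ is Lebesgue measure on $\mathbb R^d$. The *depth* of a point $p$ is
$$\operatorname{depth}_C(p)=\inf\{\mu(C\cap H): H\text{ is a closed halfspace containing }p\}.$$
Define
$$F(n,d)=\inf_C\ \sup_{p\in C\cap(\mathbb Z^n\times\mathbb R^d)}\frac{\operatorname{depth}_C(p)}{\mu(C)},\qquad \gamma_d=\Big(\frac d{d+1}\Big)^d>\frac1e ,$$
where the infimum is over convex bodies with $\mu(C)>0$.

Grünbaum's inequality [G] says that a halfspace containing the centroid of a convex body in $\mathbb R^d$ contains at least a fraction $\gamma_d$ of its volume. The product of $[0,1]^n$ with a simplex shows that $F(n,d)\le 2^{-n}\gamma_d$. Oertel conjectured that this example is the worst.

**Conjecture** ([O, Conjecture 4.1.20]; see also [BO, CB2]). $F(n,d)=2^{-n}\gamma_d$.

The conjecture is often stated in the weaker form $F(n,d)\ge 1/(e2^n)$ [CS, CB1]. It was the proposed route to closing the gap in the information complexity of mixed-integer convex optimization [BJKM].

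### Previous results

The best known general bound comes from the mixed-integer Helly theorem. It is due to Oertel and to Basu and Oertel [O], [BO, Corollary 3.4]:
$$F(n,d)\ge\frac1{(d+1)2^n}. \tag{1}$$
This proves the conjecture for $d=1$, but it tends to $0$ as $d\to\infty$.

The other known results concern special bodies.

- Basu and Oertel [BO] treated bodies whose projection to $\mathbb R^n$ has exponentially large lattice width.
- Cristi and Salas [CS] obtained a polynomial size threshold.
- Cheng and Basu [CB1] obtained the fraction $1/(2e)$ when the projection contains an $\ell_\infty$-ball of radius $3e(n+d)$.
- Cheng and Basu [CB2] proved the conjecture for bodies with three fibres in $\mathbb Z\times\mathbb R^2$.

### New results

**Theorem 1.** Both forms of the conjecture are false.

(a) For every $d\ge4$ there are $n_d$ and $c_d>0$ such that $F(n,d)\le(1-c_d)2^{-n}\gamma_d$ for all $n\ge n_d$. For example, one can take $n_{11}=1536$.

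(b) For all $n\ge2048$ and $d\ge10^6$,
$$F(n,d)\le\frac{1-4\cdot10^{-6}}{e\,2^n}.$$

**Theorem 2.** Every bounded convex set $C\subset\mathbb R^{n+d}$ with $\mu(C)>0$ contains a mixed-integer point $p$ with
$$\operatorname{depth}_C(p)\ge\frac{\mu(C)}{4(n+3)2^n}.$$

Theorem 2 is independent of $d$ and needs no assumption on the size of $C$. It improves (1) whenever $d>4n+11$. In Section 4 we use it to lower the dimensional factor in the best known information complexity bound from $2^nd(n+d)$ to $2^nnd$. The factor in the known lower bound is $2^nd$.

We do not settle the conjecture for $d\in\{2,3\}$ or for small $n$. We also do not know whether $4(n+3)$ can be replaced by an absolute constant.

### Method and credits

Mixed-integer volume also appears in the approach of Alonso-Gutiérrez, Lucas and Martín Goñi [ALM] to Zhang's projection inequality. They use the product of counting measure and length, which is $\mu$ with $d=1$. They reduce an inequality about the overlap of a body with its translates to an inequality for the lattice values of its fibre-volume function, which is concave by Brunn's principle.

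Our proof of Theorem 2 also works with fibre volumes. Lemma 4 bounds the depth from below by an overlap sum of the fibre-volume function, and Lemma 5 estimates that sum by concavity. The discrete Berwald inequality used in [ALM] enlarges the body by a cube, which would be too costly here. We pair only lattice points that are congruent modulo 2, as in the standard proof of Doignon's theorem [D].

We also use repeated centroid cuts, due to Levin and Newman [L, N], and averaging over centres of reflection, as in Stein [S]. Applying Brunn–Minkowski to fibres trimmed by halfspaces appears in [CB2]. So does the classical configuration of three concurrent lines, which underlies our counterexamples.

## 2. The counterexamples

We start with fibres of volume 1 over $\{0,1\}^n$. We shrink one fibre and attach $n$ small fibres next to it, outside the cube. The shrunken fibre can be covered by three halfspaces, each of which captures only a third of the new fibres. We can therefore attach total volume close to $3\gamma_d$ while giving up volume at most 1. This is a gain because $3>e$.

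### 2.1. Three observations

**(O1)** Every point of a $k$-dimensional simplex lies in a closed halfspace that contains exactly a fraction $\gamma_k$ of its volume.

Indeed, some barycentric coordinate $\lambda_i$ of the point is at least $1/(k+1)$. Take the halfspace $\{\lambda_i\ge1/(k+1)\}$.

**(O2)** Let $A$ be the set of $z\in\mathbb Z^n$ with $C_z\neq\emptyset$, and let $a$ be a vertex of $\operatorname{conv}A$. Then $\operatorname{depth}_C(a,x)\le|C_a\cap G|$ for every closed halfspace $G=\{g\ge0\}\subset\mathbb R^d$ containing $x$.

To see this, choose an affine function $\varphi$ with $\varphi(a)=0$ and $\varphi>0$ on $A\setminus\{a\}$. For large $t$, the halfspace $\{(z,y):g(y)\ge t\varphi(z)\}$ misses all other integer fibres of $C$.

**(O3)** $F(n+1,d)\le F(n,d)/2$.

The body $[0,1]\times C$ has mixed-integer volume $2\mu(C)$. As in (O2), any halfspace in one of its two integer layers extends to a halfspace that misses the other layer of the body. So the maximal depth does not increase.

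### 2.2. The lattice configuration

Let $\mathcal R\subset\{0,1\}^n$ be a nonempty set whose points have pairwise Hamming distance at least 4. Call its points *roots*, and call the other points of $\{0,1\}^n$ *plain*. Each root $r$ has $n$ *leaves*
$$r^i=r-(1-2r_i)e_i,\qquad i=1,\dots,n .$$
These are its lattice neighbours outside the cube, and they are all distinct. Let $A$ be the set of roots, plain points and leaves.

For $v\in\{0,1\}^n$, the affine function
$$s_v(z)=\sum_i(1-2v_i)(z_i-v_i)$$
agrees on $\{0,1\}^n$ with the Hamming distance from $v$. Its values at a root and at a leaf of that root differ by 1. Hence, for a root $r$,
$$s_r\ \begin{cases}=-1&\text{at the leaves of }r,\\ =0&\text{at }r,\\ \ge1&\text{at plain points},\\ \ge3&\text{at the leaves of other roots},\\ \ge4&\text{at other roots}.\end{cases}\tag{2}$$

**Lemma 3.** (i) We have $\operatorname{conv}A\cap\mathbb Z^n=A$. All plain points and leaves are vertices of $\operatorname{conv}A$.

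(ii) Let $d=d_1+d_2$, where $d_1=0$ is allowed. Let $U\subset\mathbb R^{d_1}$ and $L\subset\mathbb R^{d_2}$ be convex bodies with $0\in L$. Let $0<\delta<1$ and $\sigma=(1+\delta)/2$. Suppose that convex bodies $K_a\subset\mathbb R^d$, $a\in A$, satisfy

- $K_a\subset U\times L$ if $a$ is plain;
- $K_a\subset U\times\delta L$ if $a$ is a leaf;
- $K_a=U\times\sigma L$ if $a$ is a root.

Then the convex body $C=\operatorname{conv}\bigcup_{a\in A}(\{a\}\times K_a)$ has $C_a=K_a$ for $a\in A$, and it has no other nonempty integer fibres.

*Proof.* (i) We have $A\subset[-1,2]^n$. A lattice point of $\operatorname{conv}A$ outside $\{0,1\}^n$ therefore lies in a face $\{z_i=-1\}$ or $\{z_i=2\}$ of $\operatorname{conv}A$. Such a face is the convex hull of some leaves $r^i$, whose other coordinates are all 0 or 1. So these leaves are vertices of the face, and they are its only lattice points.

Now let $v$ be plain. Then $s_v\ge0$ on $A$. Equality holds at $v$, and otherwise only at leaves of a root adjacent to $v$. There is at most one such root $r$. If there is none, $v$ is a vertex. If there is one, then by (2), $v$ is the unique maximizer of $s_r$ on the face $\{s_v=0\}$. So $v$ is again a vertex.

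(ii) By (i), only the fibre over a root $r$ needs checking. Put $\ell=\sigma+(1-\sigma)s_r$. By (2), $\ell$ equals $\delta$ at the leaves of $r$, equals $\sigma$ at $r$, and is at least 1 on the rest of $A$. Hence the convex set
$$\{(z,x):\ \ell(z)\ge0,\ x\in U\times\ell(z)L\}$$
contains every $\{a\}\times K_a$, and so contains $C$. Its fibre over $r$ is $K_r$. ∎

Both constructions use a partition $\{1,\dots,n\}=I_1\cup I_2\cup I_3$ and the linear forms
$$f_1(x)=x_1,\qquad f_2(x)=x_2,\qquad f_3(x)=-x_1-x_2 .$$
These forms sum to zero, so the three halfspaces $\{f_j\ge0\}$ cover $\mathbb R^d$. Multiplying Lebesgue measure by a constant does not affect $F$, and we normalize it as convenient.

### 2.3. Proof of Theorem 1(a)

Define
$$L=\Big\{x\in\mathbb R^d:\ x_3,\dots,x_d\ge0,\ \ \max_j|f_j(x)|+x_3+\dots+x_d\le1\Big\},$$
$$\Delta_j=L\cap\{f_i\le0\text{ for both }i\ne j\}.$$
Use the two forms $-f_i$ ($i\neq j$) together with $x_3,\dots,x_d$ as coordinates. This change of coordinates preserves volume and turns $\Delta_j$ into the standard simplex. Normalize volume so that $|\Delta_j|=1$.

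The body $L$ is tiled by the three simplices $\Delta_j$ and their images under $(x_1,x_2)\mapsto(-x_1,-x_2)$. Thus
$$|L|=6,\qquad |L\cap\{f_j\ge0\}|=3 .$$

Let $n=3k$, let each $I_j$ have $k$ elements, and let $\mathcal R=\{0\}$. The leaves are the points $-e_i$. Apply Lemma 3 with $d_1=0$ and these fibres:

- for plain $v$, choose any $j$ such that $v$ has a coordinate 1 in $I_j$, and put $K_v=\Delta_j$;
- for $i\in I_j$, put $K_{-e_i}=\delta\Delta_j$;
- put $K_0=\sigma L$.

The resulting polytope $C$ has
$$\mu(C)=2^n-1+3k\delta^d+6\sigma^d. \tag{3}$$

By (O1) and (O2), every point over a plain point or a leaf has depth at most $\gamma_d$. Every point over the root lies in one of the three halfspaces
$$H_j=\Big\{(z,x):\ f_j(x)\ge2\sum_{i\in I_j}z_i\Big\}.$$
We compute $\mu(C\cap H_j)$ fibre by fibre.

- If $v$ is plain and has a coordinate 1 in $I_j$, then $H_j$ misses its fibre, because $f_j\le1$ on $L$.
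- If $a\in A\setminus\{0\}$ vanishes on $I_j$, then $K_a\subset\Delta_{j'}$ for some $j'\ne j$. So $f_j\le0$ on $K_a$, and $H_j$ meets this fibre in a null set.
- The $k$ leaves $-e_i$ with $i\in I_j$ contribute $k\delta^d$.
- The root contributes $3\sigma^d$.

Therefore every mixed-integer point of $C$ has depth at most
$$\max\{\gamma_d,\ k\delta^d+3\sigma^d\}. \tag{4}$$

Fix $d\ge4$. Since $3\cdot2^{-d}<\gamma_d$, for each $k$ there is $\delta\in(0,1)$ with $k\delta^d+3\sigma^d=\gamma_d$. With this choice, all depths are at most $\gamma_d$. As $k\to\infty$ we have $\delta\to0$ and $\sigma\to1/2$. By (3),
$$\mu(C)-2^n=3(\gamma_d-\sigma^d)-1\ \longrightarrow\ 3(\gamma_d-2^{-d})-1 .$$
This limit is positive. For $d=4$ we have $\gamma_4-2^{-4}=0.3471$. For $d\ge5$ we have $\gamma_d-2^{-d}>e^{-1}-\frac1{32}>0.336$.

So $\mu(C)>2^n$ for some $n=3k$, and then $F(n,d)<2^{-n}\gamma_d$. By (O3), the same relative gap holds for all larger $n$.

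For an explicit example, take $d=11$, $k=512$ and $\delta=\frac12$. Then $k\delta^d=\frac14$ and $\sigma^d=(3/4)^{11}=0.04223\ldots$. We have
$$k\delta^d+3\sigma^d<0.377<0.383<\gamma_{11}.$$
So (4) equals $\gamma_{11}$, while (3) exceeds $2^n+0.003$. ∎

### 2.4. Proof of Theorem 1(b)

To get a larger relative gain, we place roots at all the words of a code.

Let $n=2048$, and label the coordinates by the elements of $\mathbb F_2^{11}$. Let $\mathcal R$ be the extended Hamming code. It consists of the indicator vectors of the subsets of $\mathbb F_2^{11}$ that have even size and sum zero. It is defined by 12 linear conditions over $\mathbb F_2$, so $\#\mathcal R\ge2^{n-12}$. It has no word of weight 1, 2 or 3, so its pairwise distances are at least 4. Choose the partition so that $\#I_j\le683$ for each $j$.

In $\mathbb R^2$ consider the triangles
$$Q=\{f_1,f_2,f_3\le1\},\qquad U=\{f_1,f_2,f_3\ge-2\},$$
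$$Q_j=\{f_j\le3,\ f_i\le-1\text{ for both }i\ne j\}.$$
Since $f_1+f_2+f_3=0$, the triangle $U$ contains $Q$ and each $Q_j$. For the same reason, all three forms are at most 3 on each $Q_j$ and at most 4 on $U$.

Normalize area so that $|Q|=1$. A triangle of the form $\{f_i\le c_i\ \forall i\}$ or $\{f_i\ge c_i\ \forall i\}$ then has area $(c_1+c_2+c_3)^2/9$. Thus
$$|Q_j|=\tfrac19,\qquad |U|=4,\qquad |U\cap\{f_j\ge0\}|=\tfrac{16}9 .$$

Let $D=d-2$, and let $L\subset\mathbb R^D$ be a simplex of volume 1 containing 0. Put $\delta=17^{-2/D}$, so that $\delta^D=1/289$ and
$$\sigma^D=\frac1{17}\cosh^D\Big(\frac{\ln17}{D}\Big).$$
Since $1\le\cosh t\le e^{t^2/2}$ and $D\ge10^6-2$, we get $1\le17\sigma^D\le1.0001$.

Apply Lemma 3 with the fibres
$$K_v=Q\times L\ \ (v\text{ plain}),\qquad K_{r^i}=Q_j\times\delta L\ \ (i\in I_j),\qquad K_r=U\times\sigma L .$$
Their volumes are $1$, $1/2601$ and $4\sigma^D$ respectively. Therefore
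$$\mu(C)\ge2^n+\#\mathcal R\Big(\frac{2048}{2601}+\frac4{17}-1\Big)\ge2^n\Big(1+\frac{59}{2601\cdot4096}\Big)>2^n(1+5.5\cdot10^{-6}). \tag{5}$$

By (O2), and (O1) applied to the second factor, points over plain points and leaves have depth at most $\gamma_D$.

A point over a root $r$ lies in one of the three halfspaces
$$H_{r,j}=\{(z,x):f_j(x)\ge s_r(z)\}.$$
The form $f_j$ is at most 1 on plain fibres, at most 3 on leaf fibres, and at most 4 on root fibres. It is at most $-1$ on $K_{r^i}$ when $i\notin I_j$. Compare these bounds with (2). Up to null sets, $H_{r,j}$ meets only the fibres over $r$ and over the leaves $r^i$ with $i\in I_j$. Hence
$$\mu(C\cap H_{r,j})\le\frac{683}{2601}+\frac{16}9\sigma^D\le1.0001\cdot\frac{955}{2601}<0.3673<\frac1e .$$

So every mixed-integer point of $C$ has depth at most $\gamma_D\le(1+1/D)/e$. With (5), this gives
$$e\,2^nF(n,d)\le\frac{1+1.1\cdot10^{-6}}{1+5.5\cdot10^{-6}}<1-4\cdot10^{-6}.$$
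By (O3), this extends to all $n\ge2048$. ∎

## 3. Proof of Theorem 2

Let $C$ be bounded and convex. Put
$$w(z)=|C_z|,\qquad A=\{z\in\mathbb Z^n:w(z)>0\},\qquad W=\mu(C)=\sum_{z\in A}w(z).$$
If $a+b=2z$, then $C_z\supset\frac12(C_a+C_b)$. The Brunn–Minkowski inequality gives
$$w(a)w(b)\le w(z)^2 . \tag{6}$$
Neither this nor Grünbaum's inequality needs closedness, because a bounded convex set differs from its closure by a null set.

For $a,b\in A$ define
$$\Phi(a,b)=\min\{w(a),w(b)\}\sqrt{w(a)w(b)} .$$
All sums over pairs below run over ordered pairs in $A$, including pairs with $a=b$.

**Lemma 4.** Suppose that every mixed-integer point of $C$ has depth less than $\alpha$. Then for every $z\in A$,
$$\sum_{a+b=2z}\Phi(a,b)\le7\alpha\,w(z).$$

*Proof.* Let $\beta=1-1/e$.

*Step 1: cut one fibre repeatedly.* We define convex sets $C=C^0\supset C^1\supset\cdots$. If $|C^t_z|=0$, put $C^{t+1}=C^t$. Otherwise let $x$ be the centroid of $C^t_z$, which lies in $C^t_z$. Choose a closed halfspace $H$ containing $(z,x)$ with $\mu(C\cap H)<\alpha$, and put $C^{t+1}=C^t\setminus H$.

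The fibre $H_z$ is either $\mathbb R^d$ or a halfspace containing $x$. By Grünbaum's inequality, it contains at least a fraction $1/e$ of $C^t_z$. So the functions $w_t(a)=|C^t_a|$ satisfy
$$w_t(z)\le\beta^tw(z),\qquad \sum_{a\in A}\big(w(a)-w_t(a)\big)\le t\alpha . \tag{7}$$

*Step 2: the other fibres must shrink too.* For a pair with $a+b=2z$, put
$$m=m(a,b)=\frac{\sqrt{w(a)w(b)}}{w(z)}\in(0,1].$$
Let $u=w_t(a)/w(a)$ and $v=w_t(b)/w(b)$. Both lie in $[0,1]$. Applying (6) to $C^t$ and using (7) gives $uv\le\beta^{2t}/m^2$. Since $(1-u)+(1-v)\ge1-uv\ge0$, we obtain
$$\big(w(a)-w_t(a)\big)+\big(w(b)-w_t(b)\big)\ge\min\{w(a),w(b)\}\Big(1-\frac{\beta^{2t}}{m^2}\Big)_+ .$$
Sum over the pairs. Each point of $A$ occurs at most once as $a$ and at most once as $b$, so (7) yields
$$\sum_{a+b=2z}\min\{w(a),w(b)\}\Big(1-\frac{\beta^{2t}}{m(a,b)^2}\Big)_+\le2t\alpha . \tag{8}$$

*Step 3: average over $t$.* Given $m\in(0,1]$, choose $j\ge1$ with $\beta^j<m\le\beta^{j-1}$, and put $s=\beta^j/m\in[\beta,1)$. Then
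$$\sum_{t\ge1}\beta^t\Big(1-\frac{\beta^{2t}}{m^2}\Big)_+=m\Big(\frac s{1-\beta}-\frac{s^3}{1-\beta^3}\Big)\ge m\,\frac{\beta(1+\beta)}{1-\beta^3}.$$
The inequality holds because the bracket is concave in $s$ and equals $\beta(1+\beta)/(1-\beta^3)$ at both $s=\beta$ and $s=1$.

Multiply (8) by $\beta^t$ and sum over $t\ge1$, using $\sum_t t\beta^t=\beta/(1-\beta)^2$. This gives
$$\frac1{w(z)}\sum_{a+b=2z}\Phi(a,b)\le\frac{2(1-\beta^3)}{(1-\beta)^2(1+\beta)}\,\alpha=2e\Big(1+\frac{\beta^2}{1+\beta}\Big)\alpha .$$
Since $\beta^2<0.4$ and $1+\beta>1.6$, the right side is less than $\frac52e\alpha<7\alpha$. ∎

**Lemma 5.** With $X=(n+1)\ln2$,
$$E:=\sum_{a\equiv b\ (\mathrm{mod}\ 2)}\Phi(a,b)\ \ge\ \frac{49}{64}\cdot\frac{W^2}{2^n(1+X/2)} .$$

*Proof.* Split $A$ into its nonempty congruence classes modulo $2\mathbb Z^n$. There are at most $2^n$ of them. Fix one class $P$, and put
$$W_P=\sum_{b\in P}w(b),\qquad E_P=\sum_{a,b\in P}\Phi(a,b).$$
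Let $a_P$ maximize $w$ on $P$. For $b\in P$ define
$$h(b)=\tfrac12\ln\frac{w(a_P)}{w(b)}\ge0 .$$
The lattice points $(a_P+b)/2$, $b\in P$, are distinct. So (6) gives
$$\sum_{b\in P}w(b)e^{h(b)}=\sum_{b\in P}\sqrt{w(a_P)w(b)}\le\sum_{b\in P}w\Big(\frac{a_P+b}2\Big)\le W. \tag{9}$$

For $y\ge0$ let
$$\psi(y)=\sum_{b\in P,\ h(b)\ge y}w(b)e^{y-h(b)} .$$
For $a,b\in P$ we have $\Phi(a,b)=w(a)w(b)e^{-|h(a)-h(b)|}$. Expanding the squares therefore gives
$$\psi(0)^2+2\int_0^\infty\psi(y)^2dy=\sum_{a,b\in P}w(a)w(b)\,e^{-h(a)-h(b)}\,e^{2\min\{h(a),h(b)\}}=E_P .$$
By the Cauchy–Schwarz inequality,
$$\psi(0)+\int_0^X\psi(y)\,dy\le\sqrt{(1+X/2)E_P}. \tag{10}$$

Next we bound the left side of (10) from below. Use the inequality $\min\{1,1/u\}\ge1-u/4$ for $u>0$, then (9) and $e^X=2^{n+1}$:
$$\begin{aligned}\psi(0)+\int_0^X\psi(y)\,dy&=\sum_{b\in P}w(b)\min\{1,e^{X-h(b)}\}\\&\ge W_P-\frac{e^{-X}}4\sum_{b\in P}w(b)e^{h(b)}\ \ge\ W_P-\frac W{8\cdot2^n}.\end{aligned}$$
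Combine this with (10), sum over the classes, and apply Cauchy–Schwarz again:
$$\frac78W\le\sqrt{1+X/2}\,\sum_P\sqrt{E_P}\le\sqrt{(1+X/2)\,2^nE}.$$
Squaring proves the lemma. ∎

*Proof of Theorem 2.* Suppose that every mixed-integer point of $C$ has depth less than $\alpha=W/(4(n+3)2^n)$.

By (6), the midpoint of any two points of $A$ that are congruent modulo 2 lies in $A$. Summing Lemma 4 over $z\in A$ therefore gives $E\le7\alpha W$. By Lemma 5 and $\ln2<0.7$,
$$4(n+3)=\frac W{2^n\alpha}\le\frac{64}7\big(1+0.35(n+1)\big)<3.2\,n+12.4 .$$
This is false for every $n\ge1$. ∎

## 4. Information complexity

Consider the problem of minimizing a convex function $f:\mathbb R^{n+d}\to\mathbb R$ over $K\cap(\mathbb Z^n\times\mathbb R^d)$, where $K$ is closed and convex. We make the standard assumptions of [BJKM]:

- $K\subset[-R,R]^{n+d}$;
- on each integer fibre of this box, $f$ is $M$-Lipschitz in the $\ell_\infty$-norm;
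- if the problem is feasible, the fibre of $K$ containing an optimal solution $(z^*,x^*)$ contains an $\ell_\infty$-ball $B$ of radius $\rho$.

At a queried point $p$, the oracle returns $f(p)$ and a subgradient. It also either confirms that $p\in K$, or returns a closed halfspace that contains $p$ and is disjoint from $K$. The goal is to find a feasible point whose value is within $\varepsilon$ of the optimum, or to report infeasibility.

To simplify the logarithms, assume that $R\ge2$, $\rho\le1$ and $\varepsilon\le M$. Put $\Lambda=\ln\big(MR/(\rho\varepsilon)\big)$. The best known bounds on the number of queries were $\Omega(2^nd\Lambda)$ [BJKM] and $O(2^nd(n+d)\Lambda)$ [O, BO]; see [BJKM, Table 1].

**Corollary 6.** It suffices to query $N=\lfloor12(n+3)(n+d)2^n\Lambda\rfloor+1$ points. Consequently the information complexity is $O(2^nnd\Lambda)$, with an absolute implied constant.

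*Proof.* We run the centerpoint algorithm of [O, BO], using Theorem 2 in place of (1). Start with $C^0=[-R,R]^{n+d}$. While $\mu(C^t)>0$ and $t<N$, query a point $p$ given by Theorem 2 for $C^t$.

- If $p\notin K$, let $H$ be the halfspace returned by the oracle.
- If $p\in K$, let $g$ be the subgradient. If $g=0$, then $p$ is optimal and we stop. Otherwise let $H=\{y:\langle g,y-p\rangle\ge0\}$, so that $f\ge f(p)$ on $H$.

Put $C^{t+1}=C^t\setminus H$. At the end, return the best feasible point queried, or report infeasibility if there is none. By Theorem 2,
$$\mu(C^t)\le\mu(C^0)\exp\Big(-\frac t{4(n+3)2^n}\Big). \tag{11}$$

Suppose that the problem is feasible but no queried feasible point is $\varepsilon$-optimal. Put $\lambda=\varepsilon/(2MR)$ and
$$S=\{z^*\}\times\big((1-\lambda)x^*+\lambda B\big).$$
Every point of $S$ is feasible and $\varepsilon$-optimal, so no cut meets $S$. Hence the algorithm runs for all $N$ steps, and $\mu(C^N)\ge\mu(S)=(2\lambda\rho)^d$. But
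$$\ln\frac{\mu(C^0)}{\mu(S)}\le n\ln(2R+1)+d\ln\frac{2MR^2}{\rho\varepsilon}\le3(n+d)\Lambda ,$$
which contradicts (11) for $t=N$.

Taking the better of this bound and the previous one gives $O(2^n\min\{n,d\}(n+d)\Lambda)=O(2^nnd\Lambda)$. ∎

The ratio between the upper and lower bounds is thus $O(n)$, uniformly in $d$.
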